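\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\eq}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ov}{\overline}
\newcommand{\hh}{{\rm h}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\title{Double Field Theory and the Scalar Potential of\\ N=2 Gauged Supergravity\\ beyond the Harmonic Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Double field theory is reduced on a compact Calabi-Yau three-fold with arbitrary smooth geometric and non-geometric flux tensors, without truncating to harmonic forms. First, we integrate out the massive Kaluza-Klein scalars in closed form at second order in the fluxes, and determine exactly when this is possible. This step works on any compact manifold with a parallel spinor. Second, when the harmonic projection of the fluxes obeys the usual quadratic constraints, we obtain the potential of N=2 gauged supergravity plus an explicit non-negative remainder. The remainder vanishes if and only if certain differential Bianchi identities hold. Finally, if the twisted differentials of the two pure spinors are closed, the backreaction makes them harmonic, as the standard reduction ansatz assumes.
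\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Background fluxes are the standard way to generate a tree-level potential for the moduli of a Calabi-Yau (CY) compactification. In practice, this potential is computed by expanding in harmonic forms and discarding the massive Kaluza-Klein (KK) modes. For the type IIB three-form fluxes this gives the familiar no-scale potential \cite{TV,GKP}. T-duality also calls for the geometric flux $F$ and the non-geometric fluxes $Q$ and $R$ \cite{STW}. On a general CY these are introduced as a constant matrix mapping even into odd cohomology \cite{GLW}, and the corresponding four-dimensional theory is the N=2 gauged supergravity of \cite{DFT}.

Blumenhagen, Font and Plauschinn \cite{BFP} obtained the potential of this theory from double field theory (DFT). They evaluated the DFT action on a fixed Ricci-flat background for constant, primitive flux tensors, and then let the fluxes act within the space of harmonic forms. Betzler and Plauschinn \cite{BP} included dilaton fluxes, kinetic terms and $K3\times T^2$, again expanding in a basis of the cohomology. For geometric $SU(3)\times SU(3)$ structures, exact pure-spinor formulas for the potential were found in \cite{Cassani,LMMT}. The passage to four dimensions, however, rests on a finite basis of forms that is assumed to close under the twisted differential. The conditions on such a basis are very restrictive \cite{KPM}; see \cite{CMZ} for a more recent discussion.

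This assumption matters already at leading order. A flux tensor of size $\lambda$ will in general map a harmonic form to a non-harmonic one, and it then displaces the KK modes by an amount of order $\lambda$. Their exchange contributes to the potential at order $\lambda^2$, which is the order of the potential itself. There is no suppression by the KK scale, because the derivatives in the two vertices cancel the mass in the propagator. For a closed $H$-flux the effect is elementary: $H$ is replaced by its harmonic representative. We are not aware of a corresponding result for $F$, $Q$ and $R$, and the aim of this paper is to derive one.

The difficulty is that neither the CY metric nor its KK spectrum is known. We avoid both by combining two known tools. One is the Lichnerowicz-Bismut formula, which writes the NS-NS action as a difference of squares of supersymmetry variations \cite{Bismut,CSW}; see \cite{CMWY} for its use in DFT. The other is the map from metric fluctuations to vector-spinors, which turns the Lichnerowicz operator into the square of a Dirac operator \cite{Wang91,DWW}. The closest precedent for our argument is due to Becker, Robbins and Witten \cite{BRW}, who showed that exact torsion induced by $\alpha'$ corrections on a $G_2$ manifold can be absorbed by deforming the metric. For the KK modes on D7-branes, a harmonic projection has recently been argued for in \cite{Junghans}.

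The plan of the paper is the following. In section~\ref{sec_review} we recall the flux formulation of DFT and specify our setting. In section~\ref{sec_kk} we integrate out the KK modes on any compact manifold with a parallel spinor. In section~\ref{sec_n2} we specialize to a CY three-fold. Our main result is
\eq{\label{main}
V_{\rm eff}=V_{N=2}+4e^{-2\phi}\,\big(b,\Delta^{-1}b\big)+\tfrac12\big(\dd\fG,\Delta^{-1}\dd\fG\big)\,.
}
Here $V_{N=2}$ is the potential of \cite{BFP}, evaluated on the harmonic projection of the fluxes, which we take to obey the usual quadratic constraints. The one-form $b$ is a component of the linearized NS-NS Bianchi identity, and $\fG$ is the R-R field strength. One further component of the Bianchi identity has to vanish for the KK modes to have a stationary point at all. Apart from this, the flux tensors are arbitrary. Thus $V_{N=2}$ is a lower bound for the effective potential, and we know exactly when it is attained. Section~\ref{sec_other} treats other holonomy groups, and the longer derivations are given in two appendices.

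%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of double field theory}
\label{sec_review}

We only need the part of the action along a compact, connected spin manifold $X$ of dimension $n$. Lower-case indices are flat and Euclidean, and we set $2\kappa_{10}^2=1$.

\subsection{The flux formulation}

The NS-NS Lagrangian, which multiplies the density $\sqrt g\,e^{-2\phi}$, is given in equation (1.8) of \cite{GMNP}:\footnote{The last term appears with the opposite sign in \cite{BFP}, where it plays no role since $\mathcal F_A=0$.}
\eq{\label{dft}
\mathcal L={}&\mathcal F_{ABC}\mathcal F_{A'B'C'}\Big(\tfrac14S^{AA'}\eta^{BB'}\eta^{CC'}-\tfrac1{12}S^{AA'}S^{BB'}S^{CC'}-\tfrac16\eta^{AA'}\eta^{BB'}\eta^{CC'}\Big)\\
&+\mathcal F_A\mathcal F_{A'}\big(S^{AA'}-\eta^{AA'}\big)\,.
}
Let us use a frame in which $S_{AB}={\rm diag}(1,1)$ and $\eta_{AB}={\rm diag}(1,-1)$, and label the two blocks by $\pm$. We denote the components of $\sqrt8\,\mathcal F_{ABC}$ by $\tilde f^{s_1s_2s_3}_{abc}$ and those of $\mathcal F_A/\sqrt2$ by $\tilde y^s_a$, with $s,s_i=\pm$. Then
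\eq{\label{dft2}
-\mathcal L=\tfrac18\,\tilde f^{+--}_{abc}\tilde f^{+--}_{abc}-\tfrac1{24}\,\tilde f^{---}_{abc}\tilde f^{---}_{abc}-4\,\tilde y^-_a\tilde y^-_a\,.
}
Reversing the sign of $\eta_{AB}$ exchanges the labels $+$ and $-$.

\subsection{Fluxes as operators}

The background fluxes act on differential forms through
\eq{
\mathbb F={}&\tfrac1{3!}H_{ijk}\,\dd x^i\dd x^j\dd x^k+\tfrac12F^k{}_{ij}\,\dd x^i\dd x^j\iota_k+\tfrac12Q_i{}^{jk}\,\dd x^i\iota_j\iota_k\\
&+\tfrac1{3!}R^{ijk}\iota_i\iota_j\iota_k+Y_i\,\dd x^i+Z^i\iota_i\,,
}
where $Y$ and $Z$ are the dilaton fluxes. The twisted differential is
\eq{
\fD=e^{-B}\big(\dd-\lambda\,\mathbb F\big)e^{B}\,,
}
with $\lambda$ counting the order in the fluxes. Introducing the two anticommuting Clifford actions $c^\pm_a=e^a\wedge\,\pm\,\iota_a$, we define tensors $f$ and $y$ by
\eq{\label{Dc}
\fD=\dd&-\tfrac1{48}\Big(f^{+++}_{abc}c^+_{abc}+3f^{-++}_{abc}c^-_ac^+_{bc}+3f^{+--}_{abc}c^+_ac^-_{bc}+f^{---}_{abc}c^-_{abc}\Big)\\
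&-\tfrac12\big(y^+_ac^+_a+y^-_ac^-_a\big)\,.
}
For $B=0$ and $\lambda=1$ one has
\eq{
f^{s_1s_2s_3}_{abc}=H_{abc}+\big(s_1F^a{}_{bc}+{\rm cyclic}\big)+\big(s_2s_3Q_a{}^{bc}+{\rm cyclic}\big)+s_1s_2s_3R^{abc}\,,
}
while $y^\pm$ is $Y\pm Z$ plus traces of $F$ and $Q$. For $B\neq0$ the fluxes are replaced by their $B$-orbits, and each $f$ receives the additional term $-\dd B$.

\subsection{The action in terms of spinors}

A CY manifold has no global frame, so that \eqref{dft2} cannot be used as it stands once the metric fluctuates. We therefore introduce two unit spinors $\epsilon_\pm$, which take over the role of the two frames. With Hermitian $\gamma$-matrices we define
\eq{\label{susy}
\psi^\pm_a&=\Big(\nabla_a\mp\tfrac18f^{\mp\pm\pm}_{abc}\gamma^{bc}\Big)\epsilon_\pm\,,\\
\rho^\pm&=\Big(\gamma^a\big(\nabla_a-\partial_a\phi-y^\pm_a\big)\mp\tfrac1{24}f^{\pm\pm\pm}_{abc}\gamma^{abc}\Big)\epsilon_\pm\,,
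}
and
\eq{\label{U}
U_\pm=4\int_X\sqrt g\,e^{-2\phi}\Big(|\psi^\pm|^2-|\rho^\pm|^2\Big)\,.
}
This functional has two properties which identify it as the DFT potential.

First, for $\lambda=0$ and arbitrary fields, the Lichnerowicz-Bismut formula \cite{Bismut,CSW} gives
\eq{\label{bismut}
U_\pm=-\int_X\sqrt g\,e^{-2\phi}\Big(\mathcal R+4(\partial\phi)^2-\tfrac1{12}(\dd B)_{abc}(\dd B)_{abc}\Big)\,,
}
with $\mathcal R$ the scalar curvature. Hence $U_\pm$ contains the full supergravity action for the KK modes.

Second, in a local frame in which $\epsilon_-$ is constant, the integrand of $U_-$ is \eqref{dft2}, evaluated on the sum of the background flux and the flux of the frame, up to one term. As shown in appendix~\ref{app_frame}, this term is a component of the four-index Bianchi identity. It vanishes for the fluxes considered in \cite{BFP}, and keeping it makes the integrand independent of the frame.

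The functional $U_+$ corresponds to the opposite sign of $\eta_{AB}$, and we treat both signs together. Dropping the terms odd in $\eta_{AB}$, as is done in \cite{BFP}, leads to the average $\frac12(U_++U_-)$, which will be covered as well.

\subsection{Compactification}

Our setting is the following:
\begin{itemize}
\item The background consists of a metric $g$ with a parallel unit spinor $\eta$, a closed $B$-field and a constant dilaton. In particular, $g$ is Ricci-flat, and $\epsilon_\pm=\eta$.

\item As in \cite{BFP}, the flux tensors are external data, and the fields depend only on the ordinary coordinates. However, the fluxes are now arbitrary smooth tensors. We assume neither constancy, primitivity, Bianchi identities, nor closure on harmonic forms.

\item All modes of $\delta g$, $\delta B$, $\delta\phi$, $\delta\epsilon_\pm$ and of the R-R potentials are kept, and are counted as being of order $\lambda$. Integrating them out means evaluating the order-$\lambda^2$ potential at a stationary point. We quote the coefficient of $\lambda^2$, in string frame.

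\item A warp factor $e^{2A}$ enters the NS-NS potential only through the shift $\phi\to\phi-2A$ and a term $4(\partial A)^2$. It is therefore not sourced at order $\lambda$, and we take it to be constant.
\end{itemize}
We write $(\alpha,\beta)=\re\int\sqrt g\,\alpha^\dagger\beta$ for spinors and tensors, and $\|a\|^2=\int a\wedge\star\,\ov a$ for forms. A subscript $\hh$ denotes the harmonic part, and $\Delta^{-1}$ is the Green operator, which vanishes on harmonic sections.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integrating out the Kaluza-Klein modes}
\label{sec_kk}

In this section the dimension $n$ is arbitrary. We give the formulas for $U_+$ and omit the label $+$ where possible.

\subsection{The potential at second order}

Let $D=\gamma^a\nabla_a$ be the Dirac operator on spinors and on vector-spinors, and let $\Delta=-D^2$. We denote by $\pi_0$ and $\pi_1$ the real orthogonal projections of a spinor onto $\mathbb R\eta$ and onto
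\eq{
W=\{v_a\gamma^a\eta\,:\,v\ \text{real}\}\,,
}
respectively. From now on, $\psi$ and $\rho$ stand for the values of \eqref{susy} on the background,
\eq{\label{source}
\psi_a=-\tfrac18f^{-++}_{abc}\gamma^{bc}\eta\,,\qquad
\rho=-\Big(y^+_a\gamma^a+\tfrac1{24}f^{+++}_{abc}\gamma^{abc}\Big)\eta\,.
}
Note that $\pi_0\psi_a=0$. The fluctuations are conveniently combined into
\eq{\label{fluct}
h&=\delta g-\delta B\,,\hspace{62pt}\varphi=\delta\phi-\tfrac14\operatorname{tr}\delta g\,,\\
\zeta_m&=-\tfrac14h_{cm}\gamma^c\eta\,,\hspace{50pt}\xi=\delta\epsilon+\tfrac18\delta B_{ab}\gamma^{ab}\eta-\varphi\,\eta\,.
}
Here $\zeta$ is an arbitrary $W$-valued one-form and $\xi$ is an arbitrary spinor. In appendix~\ref{app_lin} we show that, to first order, the expressions \eqref{susy} become
\eq{\label{lin}
\hat\psi_m=\psi_m+(1-\pi_0)\big(D\zeta_m+\nabla_m\xi\big)\,,\qquad
\hat\rho=\rho+D\xi+\dv\zeta\,,
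}
with $\dv\zeta=\nabla^m\zeta_m$. Since \eqref{susy} vanishes at zeroth order, the potential at second order is
\eq{\label{U2}
U^{(2)}=4e^{-2\phi}\Big(\|\hat\psi\|^2-\|\hat\rho\|^2\Big)\,.
}
For $U_-$ the same formulas hold with the sources taken from the lower sign in \eqref{susy} and with $\delta B\to-\delta B$, which transposes $h$.

\subsection{Lessons from one type of flux}

Three examples with $B=0$ illustrate that freezing the KK modes can give a wrong answer.

\subsubsection*{Pure H-flux}
For $H=H_\hh+\dd\beta$, the frozen potential is $\frac12e^{-2\phi}\|H\|^2$. The shift $\delta B=\beta$ lowers it to $\frac12e^{-2\phi}\|H_\hh\|^2$.

\subsubsection*{Pure dilaton flux}
For $Y=\dd u$, the frozen potential is $-4e^{-2\phi}\|\dd u\|^2$. The shift $\delta\phi=-u$ raises it to zero.

\subsubsection*{Pure R-flux}
On a CY three-fold, let $\beta$ be a co-closed primitive $(1,1)$-form which is not closed, and put $R^{abc}=(\dd\beta)^{abc}$. This flux is primitive and satisfies all quadratic Bianchi identities. Its frozen potential is $\frac12e^{-2\phi}\|\dd\beta\|^2>0$. However, $R_{abc}\gamma^{abc}\eta=0$ and $f^{\mp\pm\pm}=\mp R$. The shift $\delta B=\mp\beta$ therefore gives $\hat\psi^\pm=\hat\rho^\pm=0$, and $U_\pm$ relaxes to zero.

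\subsection{General result}

For a general flux, the KK modes couple to the combinations that appear in the fermionic field equations of \cite{CSW},
\eq{\label{K}
K_m=D\psi_m-\nabla_m\rho\,,\qquad K_0=D\rho-\dv\psi\,.
}
In terms of the fluxes these read
\eq{\label{Kf}
K_m&=\tfrac1{24}\big(\nabla_mf^{+++}_{bcd}-3\nabla_bf^{-++}_{mcd}\big)\gamma^{bcd}\eta+\big(\nabla_my^+_c-\tfrac14\nabla^bf^{-++}_{mbc}\big)\gamma^c\eta\,,\\
K_0&=-\Big(\tfrac1{24}\nabla_af^{+++}_{bcd}\gamma^{abcd}+\tfrac18\nabla^a\big(f^{+++}_{abc}-f^{-++}_{abc}\big)\gamma^{bc}+\nabla_ay^+_b\gamma^a\gamma^b\Big)\eta\,.
}
We split them using $\pi_1$ and $\pi_0$,
\eq{\label{split}
K_m=j_{cm}\gamma^c\eta+\cB_m\,,\qquad K_0=s\,\eta+\cB_0\,,
}
where $j$ and $s$ are real, $\pi_1\cB_m=0$ and $\pi_0\cB_0=0$. The tensors $j$ and $s$ are the sources for $h$ and $\varphi$. The spinors $\cB_m$ and $\cB_0$ are components of the linearized Bianchi identities. For pure $H$-flux, for instance, they are linear in $\dd H$. We also put $j^\perp_{cm}=j_{cm}-\nabla_c\nabla_m\Delta^{-1}s$.

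\paragraph{Result 1}
{\it The functional \eqref{U2} has a stationary point if and only if $\cB_0=0$. In this case there is a stationary point with
\eq{\label{sol}
h=-4\,\Delta^{-1}j^\perp\,,\qquad\varphi=-\Delta^{-1}s\,,
}
where $\Delta$ acts on $h$ as the Lichnerowicz operator, and at which
\eq{\label{relaxed}
\hat\psi=\psi_\hh-\Delta^{-1}D\cB\,,\qquad\hat\rho=\rho_\hh\,.
}
Every stationary point gives the same value
\eq{\label{Ueff}
U_{\rm eff}=4e^{-2\phi}\Big[\,\|\psi_\hh\|^2-\|\rho_\hh\|^2+\big(\cB,\Delta^{-1}\cB\big)\Big]\,.
}}

The proof is given in appendix~\ref{app_proof1}. There we also see that $\delta\epsilon$ enters \eqref{U2} only through a term proportional to $(\cB_0,\delta\epsilon)$. The condition $\cB_0=0$ thus says that the potential remains independent of the choice of frame.

\subsubsection*{The averaged action}

By \eqref{bismut}, $U_+^{(2)}$ and $U_-^{(2)}$ have the same quadratic part. For $h$ divergence-free on both indices, as is the case in \eqref{sol}, equation \eqref{lin} shows that this part is
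\eq{\label{hess}
e^{-2\phi}\Big[\tfrac14(h,\Delta h)-4(\varphi,\Delta\varphi)\Big]\,.
}
If $\cB_0^\pm=0$, the average of the two functionals is therefore stationary at the midpoint of the two solutions \eqref{sol}. With $\delta j=j^{+\perp}-(j^{-\perp})^T$ and $\delta s=s^+-s^-$, its value is
\eq{\label{avg}
\tfrac12\big(U^+_{\rm eff}+U^-_{\rm eff}\big)+e^{-2\phi}\Big[\big(\delta j,\Delta^{-1}\delta j\big)-\big(\delta s,\Delta^{-1}\delta s\big)\Big]\,.
}

\subsection{The Ramond-Ramond sector}

In type IIB, the R-R potential is $\frac12\|\lambda\mathsf F+\fD\,\mathcal C\|^2$, where $\mathsf F$ is an odd flux form and $\mathcal C$ is the even multi-form of potentials \cite{BFP,BP}. For type IIA the parities are exchanged. We expand around a closed $\mathcal C$ and denote by $\fG$ the first-order field strength on the background. The fluctuations add the exact form $\dd\,\delta\mathcal C'$, with $\delta\mathcal C'=\delta\mathcal C+\delta B\wedge\mathcal C$. In this variable the two sectors decouple at second order. Minimizing over $\delta\mathcal C'$ removes the exact part of $\fG$ and leaves
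\eq{\label{RR}
V^{\rm RR}_{\rm eff}=\tfrac12\|\fG_\hh\|^2+\tfrac12\big(\dd\fG,\Delta^{-1}\dd\fG\big)\,.
}

\subsection{Small but finite flux}

These expressions are the leading terms of an actual critical value. To see this, restrict the full non-linear potential to the following slice: $h$ is divergence-free on both indices and orthogonal to $\ker\Delta$, $\varphi$ has zero mean, $\delta\epsilon=0$, and $\delta\mathcal C'$ is co-exact. On this slice the Hessian at $\lambda=0$ is given by \eqref{hess} and $\frac12(\delta\mathcal C',\Delta\,\delta\mathcal C')$. It is an isomorphism between the Sobolev spaces $H^{k+2}$ and $H^k$, and for large $k$ the projected field equations define a smooth map between these spaces.

By the implicit function theorem, for small $\lambda$ there is a unique small critical point on the slice, which depends smoothly on $\lambda$. If $\cB_0=0$, its first-order term is \eqref{sol}, and the critical value is $\lambda^2(U_{\rm eff}+V^{\rm RR}_{\rm eff})+O(\lambda^3)$. We make no claim about stationarity along the gauge directions beyond leading order.

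%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation to N=2 gauged supergravity}
\label{sec_n2}

We now take $X$ to be a three-fold with holonomy equal to $SU(3)$ and volume $\mathcal V$. The K\"ahler form and the holomorphic three-form are normalized by $\frac i8\Omega\wedge\ov\Omega=\frac16J^3$.

\subsection{Generalities}

\subsubsection*{Forms as bispinors}

We choose imaginary $\gamma$-matrices and chiral spinors $\epsilon_\pm$, with $\gamma_7\eta=\eta$ and $\Omega_{abc}=\eta^T\gamma_{abc}\eta$. The spinors of negative chirality are $\mathbb C\eta^*\oplus W$. Following the usual practice \cite{GMPT}, we identify forms isometrically with bispinors such that
\eq{\label{cliff}
c^+_a=\gamma_a\otimes1\,,\qquad c^-_a=i\gamma_7\otimes\gamma_a\,.
}
Comparing annihilators and norms shows that, up to constant phases,
\eq{
\Omega=\sqrt8\,\eta\otimes\eta\,,\qquad e^{-iJ}=\sqrt8\,\eta\otimes\eta^*\,.
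}
Inserting \eqref{cliff} and $2\dd=(c^+_a+c^-_a)\nabla_a$ into \eqref{Dc}, we find for arbitrary fields
\eq{\label{bisp}
2e^{\phi}\,\fD\big(e^{-\phi}\epsilon_+\otimes\epsilon_-\big)={}&\rho^+\otimes\epsilon_-+\gamma^a\epsilon_+\otimes\psi^-_a\\
&+i\gamma_7\epsilon_+\otimes\rho^-+i\gamma_7\psi^+_a\otimes\gamma^a\epsilon_-\,,
}
where $\psi^\pm$ and $\rho^\pm$ are the full expressions \eqref{susy}. Replacing a spinor by its complex conjugate sends $\psi\to\psi^*$ and $\rho\to-\rho^*$.

We also need the operator $\Gamma=\gamma_7\otimes1$. All $c^\pm_a$ are anti-self-adjoint for the Hermitian form $a^\dagger\Gamma a'$. This form is hence $Spin(6,6)$-invariant, and on forms of fixed parity it is a constant multiple of the Mukai pairing $\langle\ov a,a'\rangle$. The cubic terms in \eqref{Dc} are self-adjoint with respect to it.

\subsubsection*{Fluxes}

As in \cite{BFP}, we define on the background
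\eq{
\chi=\fD\,e^{iJ}\,,\qquad\Psi=\fD\,\Omega\,.
}
These forms need not be harmonic, or even closed. The charges of the four-dimensional theory are obtained by projection. For a harmonic even form $a$ we set
\eq{
\cO\big[e^Ba\big]=(\fD a)_\hh\in H^3(X)\,.
}
Then $\chi_\hh=\cO[e^{B+iJ}]$, and for harmonic $\mathcal C$ we have $\fG_\hh=\mathsf F_\hh+\cO[e^B\mathcal C]$. Moreover, $\Psi_\hh$ is determined by the transpose of $\cO$ under the Mukai pairing. Indeed, the cubic part of the flux is self-adjoint, while $y^\pm$ map $\Omega$ to forms of type $(3,1)$ and $(2,0)$, which have no harmonic part.

The quadratic constraints of gauged supergravity state that the images of $\cO$ and of its transpose are isotropic for the Mukai pairing. With these charges, the potential is
\eq{\label{VN2}
V_{N=2}=\tfrac12\|\fG_\hh\|^2+e^{-2\phi}\bigg[&\tfrac12\|\chi_\hh\|^2+\tfrac12\|\Psi_\hh\|^2\\
&-\frac1{4\mathcal V}\Big|\int\Omega\wedge\chi_\hh\Big|^2-\frac1{4\mathcal V}\Big|\int\Omega\wedge\ov\chi_\hh\Big|^2\bigg]\,.
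}
In section 4.2 of \cite{BFP} this expression is expanded in a symplectic basis and shown to agree, after the Weyl rescaling, with the potential of \cite{DFT}.

\subsection{Evaluating the potential}

\subsubsection*{Harmonic terms -- part 1}

The operators $c^\pm_a\nabla_a=\dd\mp\dd^\dagger$ act as $D$ on the first and, up to $i\gamma_7$, on the second factor of a bispinor. Each term in \eqref{bisp} therefore intertwines $\Delta$ with the Hodge Laplacian, and the formula remains true for the harmonic parts.

Since the only parallel spinors are spanned by $\eta$ and $\eta^*$, we have $\rho^\pm_\hh=w_\pm\eta^*$ with constants $w_\pm$. Since there are no harmonic one-forms, $\eta^\dagger\psi^\pm_\hh=0$. We thus obtain, up to the phases mentioned above,
\eq{\label{harm}
\tfrac1{\sqrt2}\Psi_\hh&=w_+\,\eta^*\otimes\eta+\gamma^a\eta\otimes\psi^-_{\hh\,a}+iw_-\,\eta\otimes\eta^*+i\psi^+_{\hh\,a}\otimes\gamma^a\eta\,,\\
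\tfrac1{\sqrt2}\ov\chi_\hh&=w_+\,\eta^*\otimes\eta^*+\gamma^a\eta\otimes\psi^{-*}_{\hh\,a}-i\ov w_-\,\eta\otimes\eta+i\psi^+_{\hh\,a}\otimes\gamma^a\eta^*\,.
}
In each line the four terms are mutually orthogonal. The first two have $\Gamma=-1$ and the last two have $\Gamma=+1$.

\subsubsection*{Harmonic terms -- part 2}

The matrices $\eta^\dagger\gamma^a\gamma^b\eta$ and $\eta^T\gamma^a\gamma^b\eta^*$ are transposes of each other, and their sum is $2\delta^{ab}$. Adding the contributions of the two lines of \eqref{harm} then gives
\eq{
\|\chi_\hh\|^2+\|\Psi_\hh\|^2&=4\sum_\pm\Big(\|\psi^\pm_\hh\|^2+\|\rho^\pm_\hh\|^2\Big)\,,\\
\frac1{\mathcal V}\Big|\int\Omega\wedge\chi_\hh\Big|^2+\frac1{\mathcal V}\Big|\int\Omega\wedge\ov\chi_\hh\Big|^2&=16\sum_\pm\|\rho^\pm_\hh\|^2\,,\\
\mathcal T:=\tfrac12\big(\Psi_\hh,\Gamma\Psi_\hh\big)+\tfrac12\big(\ov\chi_\hh,\Gamma\ov\chi_\hh\big)&=2\sum_\pm\pm\Big(\|\psi^\pm_\hh\|^2-\|\rho^\pm_\hh\|^2\Big)\,.
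}
The square bracket in \eqref{VN2} is therefore $2\sum_\pm(\|\psi^\pm_\hh\|^2-\|\rho^\pm_\hh\|^2)$, and adding $\pm\mathcal T$ turns it into $4(\|\psi^\pm_\hh\|^2-\|\rho^\pm_\hh\|^2)$. Note that $\mathcal T$ is a combination of the Mukai pairings of $\chi_\hh$ and $\Psi_\hh$ with their conjugates. It vanishes when the quadratic constraints hold.

\subsubsection*{The remainder}

The spinor $K_m$ has negative chirality, so that $\cB^\pm_m=b^\pm_m\,\eta^*$ with $b^\pm_m=\eta^TK^\pm_m$. From \eqref{Kf} we read off the complex one-form
\eq{\label{b}
b^\pm_m=\pm\tfrac1{24}\,\Omega^{bcd}\Big(\nabla_mf^{\pm\pm\pm}_{bcd}-3\nabla_bf^{\mp\pm\pm}_{mcd}\Big)\,.
}
By appendix~\ref{app_dirac}, $\Delta$ acts on $b^\pm$ as the Hodge Laplacian, which is strictly positive on one-forms.

\subsubsection*{Final result}

Combining these expressions with \eqref{Ueff} and \eqref{RR}, we have proved the following.

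\paragraph{Result 2}
{\it Consider arbitrary smooth flux tensors on a CY three-fold, and fix a sign $\pm$. The KK modes can be integrated out if and only if $\cB_0^\pm=0$, and the effective potential is then
\eq{\label{final}
V_{\rm eff}=V_{N=2}\pm e^{-2\phi}\,\mathcal T+4e^{-2\phi}\big(b^\pm,\Delta^{-1}b^\pm\big)+\tfrac12\big(\dd\fG,\Delta^{-1}\dd\fG\big)\,.
}
If $\cO$ obeys the quadratic constraints, then $\mathcal T=0$ and $V_{\rm eff}\ge V_{N=2}$, with equality if and only if $b^\pm=0$ and $\dd\fG=0$.}

\medskip
The remainder does occur. Take any non-zero co-closed complex one-form $b$. As $\gamma^{bc}\eta$ spans all positive-chirality spinors annihilated by $\pi_0$, we can choose $f^{-++}$ such that $\psi^+_m=-D\Delta^{-1}(b_m\eta^*)$, and set all other fluxes to zero. Then $K_0=0$, $K_m=b_m\eta^*$ and $\psi^+_\hh=0$. For vanishing R-R fields this gives $V_{N=2}=0$ but $V_{\rm eff}>0$.

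\subsection{Closed sources}

There is a simple condition under which all versions of the action agree.

\paragraph{Result 3}
{\it The following two statements are equivalent:
\begin{enumerate}
\item[(i)] $\dd\chi=0$ and $\dd\Psi=0$.
\item[(ii)] There is a first-order deformation of $(g,B,\phi,\epsilon_+,\epsilon_-)$ after which the twisted differentials of both pure spinors, $e^{-\phi}\epsilon_+\otimes\epsilon_-$ and $e^{-\phi}\epsilon_+\otimes\epsilon_-^*$, are harmonic.
\end{enumerate}
If they hold, then $\cB^\pm_0=0$, $b^\pm=0$, $j^+=(j^-)^T$ and $s^+=s^-$. The deformation is given by \eqref{sol}, and it replaces $\chi$ and $\Psi$ by $\chi_\hh$ and $\Psi_\hh$.}

\medskip
The proof is given in appendix~\ref{app_proof3}. In particular, if also $\dd\fG=0$, the averaged action \eqref{avg} gives exactly $V_{N=2}$. The ansatz of \cite{BFP,BP}, in which $\chi$, $\Psi$ and $\fG$ are harmonic from the outset, is a special case.

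This conclusion does not depend on how the action is continued away from the Bianchi identities. Consider any potential given by an $SU(3)\times SU(3)$-invariant quadratic form in the twisted differentials of the pure spinors. At second order its coefficients are parallel, and parallel endomorphisms preserve harmonic forms \cite{Chern}. The first variation at the configuration (ii) thus pairs a harmonic form with an exact one, and vanishes. The stationary value is again obtained by the replacement $\chi\to\chi_\hh$, $\Psi\to\Psi_\hh$. This applies in particular to the Lagrangian (1.2) of \cite{BFP}.

\subsection{Constant charges}

So far we have worked at one point of the moduli space. In gauged supergravity the matrix $\cO$ is constant, and we now describe two ways in which this comes about.

\subsubsection*{Families of fluxes}

Let a constant matrix $\cO$ and a constant R-R flux class be given. At each point of the scalar manifold they define harmonic forms $\chi_\hh$, $\Psi_\hh$ and $\fG_\hh$. We claim that there are flux tensors for which $\chi$, $\Psi$ and $\fG$ equal these forms.

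As there are no harmonic one-forms, a harmonic bispinor has only singlet-singlet and triplet-triplet components. The map $v\mapsto(v_a\gamma^a\eta,v_a\gamma^a\eta^*)$ is a bijection from complex vectors to pairs of triplets. Hence the triplet-triplet components in \eqref{harm} can be solved uniquely for $\psi^\pm$. The two singlet components of $\chi_\hh$ fix $w_\pm$. Those of $\Psi_\hh$ then agree automatically, since $\Psi_\hh$ is defined by the transpose of $\cO$.

Next, we set $y^\pm=0$, solve \eqref{source} for the $f^{\mp\pm\pm}$ of least norm, and take $f^{\pm\pm\pm}$ to be the constant real combination of $\Omega$ and $\ov\Omega$ that gives $w_\pm$. Finally, we put $\mathsf F=\fG_\hh-\fD\,\mathcal C$. All these steps depend smoothly on the moduli and axions.

Thus, for $\cO$ obeying the quadratic constraints, the bound in Result 2 is attained everywhere: \emph{$V_{N=2}$ is the minimum of $V_{\rm eff}$ over all flux tensors with $\cB_0=0$ and the given $\chi_\hh$, $\Psi_\hh$ and $\fG_\hh$.} Like a harmonic representative of $H$, the minimizing tensors depend on the scalar fields. We do not claim that a single one of them reproduces all entries of $\cO$.

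\subsubsection*{Fixed fluxes}

Suppose instead that one fixed $\mathbb F$ with $y^\pm=0$ satisfies $\dd\chi=\dd\Psi=0$ on an open set of moduli. Let $E_+$ be the linear span of the forms $e^{B\pm iJ}$ over this set, and $E_-$ that of $e^B\Omega$ and $e^B\ov\Omega$. These spaces consist of closed forms, and $\mathbb F$ maps them to closed forms. By the hard Lefschetz and local Torelli theorems, they surject onto the even and odd cohomology.

Since $\mathbb F$ is self-adjoint, the pairing $\int\langle a_-,\mathbb F\,a_+\rangle$ on $E_-\times E_+$ vanishes whenever either argument is exact. It therefore defines a constant matrix on cohomology, which determines $\chi_\hh$ and $\Psi_\hh$ at every point of the set. It also determines $\fG_\hh$, if $\mathsf F$ is a closed three-form and $e^B\mathcal C$ is chosen in $E_+$. In this situation the constancy of the charges is automatic. Closed $H$-flux is an example; we do not know a non-geometric one with holonomy $SU(3)$.

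%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other holonomy groups}
\label{sec_other}

Result 1 uses only the parallel spinor. It therefore also determines the NS-NS potential on CY $n$-folds and on manifolds of exceptional holonomy. In particular, the only negative term in \eqref{Ueff} is due to the parallel part of $\rho$.

For holonomy $G_2$ this part is a single constant. For holonomy $SU(4)$, $Sp(2)$ or $Spin(7)$, all parallel spinors have the same chirality \cite{Wang89}, whereas $\rho$ has the opposite one. Hence $\rho_\hh=0$, and for every geometric or non-geometric flux with $\cB_0=0$ we find
\eq{
U_{\rm eff}=4e^{-2\phi}\Big[\|\psi_\hh\|^2+\big(\cB,\Delta^{-1}\cB\big)\Big]\ \ge\ 0\,.
}
This holds although the frozen potential can be negative, as the example of the dilaton flux shows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

We have computed the leading flux-induced potential of DFT on a CY three-fold with all massive scalar modes taken into account. The KK modes remove every non-harmonic part of the fluxes that enters the potential, except for the part that violates a Bianchi identity. What remains is the potential of N=2 gauged supergravity plus the explicit terms in \eqref{final}. In this way the constancy, primitivity and harmonicity assumptions of \cite{BFP} are replaced by a necessary and sufficient differential condition.

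Our results concern the two-derivative action at second order in the fluxes. The flux tensors were treated as given, and we have not constructed a frame on a doubled space from which they derive. Flux quantization and localized sources have not been included either. In particular, since quantized non-geometric fluxes need not admit a dilute limit, the uplift of individual four-dimensional vacua remains an open question.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Useful relations}

\subsection{Comparison with the flux formulation}
\label{app_frame}

Choose a local frame in which $\epsilon_\pm$ is constant. In six dimensions this is always possible. With $\nabla_a=\partial_a+\frac14\omega_{abc}\gamma^{bc}$, the expressions \eqref{susy} become algebraic in
\eq{
\tilde f^{\mp\pm\pm}_{abc}&=f^{\mp\pm\pm}_{abc}\mp2\omega_{abc}\,,\qquad
\tilde f^{\pm\pm\pm}_{abc}=f^{\pm\pm\pm}_{abc}\mp6\omega_{[abc]}\,,\\
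\tilde y^\pm_c&=y^\pm_c+\partial_c\phi-\tfrac12\omega_{aac}\,.
}
These are the sums of the background fluxes and the generalized fluxes of the frame. For a two-form $k$ and a three-form $f$ one has
\eq{
(k_{ab}\gamma^{ab})^2&=k_{ab}k_{cd}\gamma^{abcd}-2k_{ab}k_{ab}\,,\\
(f_{abc}\gamma^{abc})^2&=9f_{eab}f_{ecd}\gamma^{abcd}-6f_{abc}f_{abc}\,,
}
as well as $[\gamma^a,\gamma^{bcd}]=2\gamma^{abcd}$. It follows that
\eq{\label{frame}
4\big(|\psi^\pm|^2-|\rho^\pm|^2\big)={}&\tfrac18\tilde f^{\mp\pm\pm}_{abc}\tilde f^{\mp\pm\pm}_{abc}-\tfrac1{24}\tilde f^{\pm\pm\pm}_{abc}\tilde f^{\pm\pm\pm}_{abc}-4\tilde y^\pm_a\tilde y^\pm_a\\
&+\epsilon_\pm^\dagger\gamma^{abcd}\epsilon_\pm\Big[\tfrac1{16}\big(\tilde f^{\pm\pm\pm}_{eab}\tilde f^{\pm\pm\pm}_{ecd}-\tilde f^{\mp\pm\pm}_{eab}\tilde f^{\mp\pm\pm}_{ecd}\big)\mp\tfrac13\tilde y^\pm_a\tilde f^{\pm\pm\pm}_{bcd}\Big]\,.
}
For the lower sign, the first line is \eqref{dft2}.

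When the fluxes derive from a generalized frame, an integration by parts replaces $\tilde y_a\tilde f_{bcd}$ by $\frac12\partial_a\tilde f_{bcd}$. The second line is then proportional to a component of the Bianchi identity
\eq{
\partial_{[A}\mathcal F_{BCD]}-\tfrac34\mathcal F_{[AB}{}^E\mathcal F_{CD]E}=0
}
of \cite{GMNP}. For the fluxes of \cite{BFP}, which have $\mathcal F_A=0$ and obey the quadratic Bianchi identities, it vanishes pointwise.

\subsection{Relations regarding the Dirac operator}
\label{app_dirac}

The operator $D$ is anti-self-adjoint. Since $X$ is Ricci-flat, we have for spinors $\sigma$ and vector-spinors $\theta$
\eq{\label{comm}
D^2\sigma=\nabla^2\sigma\,,\qquad D\nabla_m\sigma=\nabla_mD\sigma\,,\qquad\dv D\theta=D\dv\theta\,,
}
and $D^2\theta_m=\nabla^2\theta_m+\frac12\mathcal R_{abmn}\gamma^{ab}\theta_n$, with $\mathcal R_{abmn}$ the Riemann tensor. The integrability condition $\mathcal R_{abmn}\gamma^{ab}\eta=0$ then implies \cite{Wang91,DWW}
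\eq{\label{lich}
\Delta(v_m\eta)&=-(\nabla^2v_m)\,\eta\,,\\
\Delta(h_{am}\gamma^a\eta)&=\big(-\nabla^2h_{am}-2\mathcal R_{acmn}h_{cn}\big)\gamma^a\eta\,.
}
The first relation holds for any parallel spinor. The operator in the second is the Lichnerowicz operator, which commutes with the transposition of $h$. Being self-adjoint, $\Delta$ thus commutes with $\pi_0$ and $\pi_1$. So do $\nabla$ and $\dv$, because these projections are parallel.

If $D\theta=0$, then by \eqref{comm} the spinor $\dv\theta$ is harmonic and hence parallel. A divergence is orthogonal to all parallel spinors, so that $\dv\theta=0$. Every vector-spinor therefore has an orthogonal decomposition
\eq{\label{hodge}
\theta=\theta_\hh+\nabla\sigma+\theta_T\,,\qquad\sigma=-\Delta^{-1}\dv\theta\,,
}
with $\theta_T$ divergence-free and orthogonal to $\ker D$. The three summands are preserved by $D$, $\pi_0$ and $\pi_1$.

\subsection{Linearization}
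\label{app_lin}

We compare spinors for nearby metrics using the symmetric vielbein \cite{BG}. The spin connection then contributes $-\frac14\nabla_b\delta g_{cm}\gamma^{bc}\eta$ to $\nabla_m\epsilon$, while each $f$ changes by $-\dd\,\delta B$. This gives
\eq{
\delta\psi_m&=\nabla_m\big(\delta\epsilon+\tfrac18\delta B_{ab}\gamma^{ab}\eta\big)-\tfrac14\nabla_bh_{cm}\gamma^{bc}\eta\,,\\
\delta\rho&=D\big(\delta\epsilon+\tfrac18\delta B_{ab}\gamma^{ab}\eta-\varphi\eta\big)-\tfrac14\nabla^mh_{cm}\gamma^c\eta\,,
}
where in the second line we used $\gamma^a\gamma^{bc}=\gamma^{abc}+\delta^{ab}\gamma^c-\delta^{ac}\gamma^b$. The normalization of $\epsilon$ implies $\pi_0\delta\epsilon=0$, and hence $\pi_0\xi=-\varphi\eta$. Furthermore,
\eq{\label{pi0}
\pi_0D\zeta_m=-\tfrac14\nabla^ch_{cm}\,\eta\,,\qquad(1-\pi_0)D\zeta_m=-\tfrac14\nabla_bh_{cm}\gamma^{bc}\eta\,.
}
Together these relations yield \eqref{lin}.

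%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of general results}

\subsection{Proof of Result 1}
\label{app_proof1}

Let $\hat K_m$ and $\hat K_0$ be the expressions \eqref{K} computed from $\hat\psi$ and $\hat\rho$.

\paragraph{Part 1: field equations} Since $\pi_0\hat\psi=0$, the projection in \eqref{lin} drops out of the first variation. Integrating by parts, we obtain
\eq{\label{var}
\delta\big(\|\hat\psi\|^2-\|\hat\rho\|^2\big)=-2(\hat K,\delta\zeta)+2(\hat K_0,\delta\xi)\,.
}
A configuration is thus stationary if and only if $\pi_1\hat K_m=0$ and $\hat K_0=0$.

\paragraph{Part 2: necessity} Write $\pi_0(D\zeta_m+\nabla_m\xi)=v_m\eta$. From \eqref{lin} and \eqref{comm} we compute
\eq{
\hat K_m&=K_m-\Delta\zeta_m-\nabla_m\dv\zeta-\nabla_cv_m\,\gamma^c\eta\,,\\
\hat K_0&=K_0+(\nabla^mv_m)\,\eta\,.
}
By \eqref{lich}, the change of $K_m$ takes values in $W$, and that of $K_0$ lies along $\eta$. Hence no fluctuation alters $\cB_m$ or $\cB_0$. A stationary point therefore requires $\cB_0=0$. Together with \eqref{var}, this also shows that $\delta\epsilon$ couples only to $\cB_0$.

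\paragraph{Part 3: sufficiency} Assume $K_0=s\eta$, and decompose $\psi=\psi_\hh+\nabla\sigma+\psi_T$ as in \eqref{hodge}. All three terms are annihilated by $\pi_0$. By \eqref{comm} we have $K_0=D(\rho-D\sigma)$. Thus $s$ has zero mean, and
\eq{\label{rhodec}
\rho=\rho_\hh+D\sigma-D\big(\Delta^{-1}s\;\eta\big)\,.
}
Inserting this into $K_m$ gives
\eq{
K_m=(D\psi_T)_m+\big(\nabla_c\nabla_m\Delta^{-1}s\big)\gamma^c\eta\,.
}
Comparing with \eqref{split}, we conclude that $(D\psi_T)_m=j^\perp_{cm}\gamma^c\eta+\cB_m$. Both terms on the right are divergence-free and orthogonal to $\ker D$, since $\pi_1$ preserves \eqref{hodge}. We now choose
\eq{
\zeta=\Delta^{-1}\big(D\psi_T-\cB\big)\,,\qquad\xi=-\sigma+\Delta^{-1}s\;\eta\,.
}
The one-form $\zeta$ takes values in $W$, and by \eqref{fluct} this choice corresponds to \eqref{sol}. It satisfies
\eq{
\dv\zeta=0\,,\qquad D\zeta=-\psi_T-\Delta^{-1}D\cB\,.
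}
Since $\cB_m$ is orthogonal to $W$, we have
\eq{
\re\,\eta^\dagger D\cB_m=\nabla_a\re\big[(\gamma^a\eta)^\dagger\cB_m\big]=0\,.
}
Hence $\pi_0D\zeta=0$, and by \eqref{pi0} the tensor $h$ is divergence-free on both indices. Using also $(1-\pi_0)\nabla\xi=-\nabla\sigma$ and \eqref{rhodec}, equation \eqref{lin} turns into \eqref{relaxed}. For these fields
\eq{
\hat K=-\Delta^{-1}D^2\cB=\cB\,,\qquad\hat K_0=\Delta^{-1}D\dv\cB=0\,,
}
so that the field equations of part 1 are solved.

\paragraph{Part 4: the value} The two terms of $\hat\psi$ in \eqref{relaxed} are orthogonal, and $\|\Delta^{-1}D\cB\|^2=(\cB,\Delta^{-1}\cB)$. This gives \eqref{Ueff}. Two stationary points of a quadratic functional differ by a null vector of its Hessian, and therefore have the same value.

\subsection{Proof of Result 3}
\label{app_proof3}

\paragraph{Part 1: (ii) implies (i)} Let $\Phi$ be one of the pure spinors. As $\Phi$ and $B$ are closed on the background, a deformation changes $\fD\Phi$ at first order by the exact form $\dd(\delta\Phi+\delta B\wedge\Phi)$. If the result is harmonic, the original form was closed, and the result is its harmonic part.

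\paragraph{Part 2: the closure conditions} Assume (i). Since $\fD$ is real, $\fD(\epsilon_+\otimes\epsilon_-)$ is closed for all four choices $\epsilon_\pm\in\{\eta,\eta^*\}$. We apply $2\dd=\gamma^b\nabla_b\otimes1+i\gamma_7\otimes\gamma^b\nabla_b$ to \eqref{bisp} and separate the two chiralities of the first factor. This yields
\begin{gather}
K^+_a\otimes\gamma^a\epsilon_-=\gamma^a\epsilon_+\otimes K^-_a\,,\label{c1}\\
K^+_0\otimes\epsilon_--\epsilon_+\otimes K^-_0+\gamma^{ab}\epsilon_+\otimes\nabla_a\psi^-_b-\nabla_a\psi^+_b\otimes\gamma^{ab}\epsilon_-=0\,,\label{c2}
\end{gather}
where $K^\pm$ and $\psi^\pm$ are evaluated on $\epsilon_\pm$. Under $\eta\to\eta^*$ one has $K_a\to-K_a^*$ and $K_0\to K_0^*$. The real tensors $j$ and $s$ are therefore unchanged.

\paragraph{Part 3: the first condition} Set $\epsilon_+=\eta$ in \eqref{c1} and contract the first factor with $\eta^T$. This gives $b^+_a\gamma^a\epsilon_-=0$ for both $\epsilon_-=\eta$ and $\epsilon_-=\eta^*$, and hence $b^+=0$. Exchanging the roles of the two factors gives $b^-=0$. What remains of \eqref{c1} is
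\eq{
\big(j^+_{ca}-j^-_{ac}\big)\,\gamma^c\epsilon_+\otimes\gamma^a\epsilon_-=0
}
for all four choices of spinors. Thus $j^+=(j^-)^T$.

\paragraph{Part 4: the second condition} Set $\epsilon_+=\eta$ in \eqref{c2} and contract the second factor with $\epsilon_-^\dagger$:
\eq{
K^+_0-\big(\epsilon_-^\dagger K^-_0\big)\eta+\nabla_a\big(\epsilon_-^\dagger\psi^-_b\big)\gamma^{ab}\eta-\big(\epsilon_-^\dagger\gamma^{ab}\epsilon_-\big)\nabla_a\psi^+_b=0\,.
}
Passing from $\epsilon_-=\eta$ to $\epsilon_-=\eta^*$ conjugates the three expressions in brackets, and the last two of them are imaginary. Adding the two equations gives $K^+_0=s^-\eta$. Hence $\cB^+_0=0$ and $s^+=s^-$, and exchanging the factors gives $\cB^-_0=0$.

\paragraph{Part 5: (i) implies (ii)} Result 1 now applies to both signs. By parts 3 and 4, and because $\Delta$ commutes with transposition, the two solutions \eqref{sol} describe the same $\delta g$, $\delta B$ and $\delta\phi$. The spinors $\delta\epsilon_+$ and $\delta\epsilon_-$ can be chosen independently. Since $\cB^\pm_m=0$, equation \eqref{relaxed} gives $\hat\psi^\pm=\psi^\pm_\hh$ and $\hat\rho^\pm=\rho^\pm_\hh$ simultaneously. By \eqref{bisp} and \eqref{harm}, the twisted differentials of both pure spinors are then harmonic.

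%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
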